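\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Disj}{Disj}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\PFA}{PFA}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\RDer}{RDer}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Anom}{Anom}
\DeclareMathOperator{\Act}{Act}
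\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\one}{\mathbf 1}
\newcommand{\RR}{\mathbb R}\newcommand{\UU}{\mathbb U}
\newcommand{\LL}{\mathbb L}\renewcommand{\SS}{\mathbb S}
\newcommand{\cC}{\mathcal C}\newcommand{\cK}{\mathcal K}\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}
\newcommand{\fg}{\mathfrak g}\newcommand{\fm}{\mathfrak m}\newcommand{\fB}{\mathfrak B}
\newcommand{\sG}{\mathsf G}\newcommand{\sS}{\mathsf S}\newcommand{\sR}{\mathsf R}
\newcommand{\sQ}{\mathsf Q}\newcommand{\sP}{\mathsf P}

\title{Centers and Deformations of Factorization Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

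\begin{document}
\maketitle

\begin{abstract}
We describe the dg Lie algebra that governs the deformations of an arbitrary factorization algebra on a manifold.
Every factorization algebra has a center, and its deformation Lie algebra fits in a fiber sequence with the local observables of the algebra and those of the center.
In the locally constant case, these statements are the higher Deligne conjecture and a theorem of Francis.
We deduce a Noether theorem that needs no Lagrangian, and we prove a Hochschild--Kostant--Rosenberg theorem for the symmetric algebra on any complex of sheaves.
\end{abstract}

\tableofcontents

\section{Introduction}

Factorization algebras axiomatize the observables of a quantum field theory \cite{CG1,CG2}.
A prefactorization algebra $A$ on a manifold $M$ assigns a complex $A(U)$ to each open set, and it multiplies observables that live on disjoint open sets.
It is a factorization algebra if it is also multiplicative and satisfies descent (see Definition~\ref{def fa}).
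In physics, one deforms a theory by adding the integral of a local operator to its action.
This recipe is expected to work for every theory, free or not, and to account for essentially all deformations.
Kontsevich \cite[Section~5.1]{Kon} gave the expectation an algebraic form: differential forms with values in local fields should form an $E_n$-algebra, whose Lie algebra describes deformations of the theory.
A recent physical account is \cite{GKW}.

The picture is well understood for locally constant factorization algebras on $\RR^n$, that is, for $E_n$-algebras.
By the higher Deligne conjecture \cite{HKV}, \cite[Section~5.3]{HA}, the Hochschild cochains $\mathrm{HH}(B)$ of an $E_n$-algebra $B$ form an $E_{n+1}$-algebra.
Francis \cite[Theorem~1.1]{Fra} proved Kontsevich's conjecture that the tangent complex $T_B$ lies in a fiber sequence of Lie algebras
\begin{equation}\label{eq francis}
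  B[n-1]\to T_B\to \mathrm{HH}(B)[n];
\end{equation}
see also \cite{Tam00,Hoa}.
Without local constancy, there are deformation theories for Lagrangian field theories \cite{CG2} and for chiral algebras \cite{Tam03,BN}.
For general prefactorization algebras, Idrissi--Rabinovich \cite{IR} obtained a deformation complex from a Koszul resolution of the governing operad, and they asked whether it splits into polyvector fields.
Complexes of this kind carry the obstructions to formality studied in \cite{BSV,ET}.

In this paper, we remove the hypothesis of local constancy from the higher Deligne conjecture and from \eqref{eq francis}.
No Lagrangian, symmetry, or finiteness condition takes its place.
Our main results are the following.

\begin{thmABC}[See Theorem~\ref{thm center}]\label{thmA}
Every factorization algebra $A$ has a \emph{center} $Z(A)$.
This is a prefactorization algebra with values in associative algebras, which acts on $A$ and is universal among the continuous ones that do so.
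Its values are Hochschild cochains:
\[
  Z(A)(V)\simeq\colim_{U\Subset V}\uHom_A(h_U\otimes A,A).
\]
\end{thmABC}

Here $h_U\otimes A$ is the $A$-module that agrees with $A$ on open sets containing $U$ and vanishes elsewhere.
Thus $Z(A)(V)$ consists of the operators that commute with all observables outside a compact part of $V$.

For any precosheaf $X$, we define its complex of \emph{local observables} by
\[
  X^\loc\coloneqq\RHom(\Omega_c,X),
\]
where $\Omega_c$ is the precosheaf of compactly supported forms.
Informally, a local observable sends a test function $f$ to an observable $\int f\mathcal L$ with the same support.

\begin{thmABC}[See Theorem~\ref{thm main}]\label{thmB}
For every factorization algebra $A$, the deformation Lie algebra $\Def(A)$ lies in a fiber sequence of dg Lie algebras
\[
  \Int(A)\to\Def(A)\to\Anom(A),
\]
whose underlying complexes are
\[
  A^\loc[-1]\to\RDer(A,A)\to Z(A)^\loc .
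\]
The functor $\Int$ is right adjoint to the factorization envelope $\fg\mapsto C_*(\Omega_c\otimes\fg)$.
\end{thmABC}

The names stand for \emph{interactions} and \emph{anomalies}.
The Maurer--Cartan equation of $\Int(A)$ plays the role of the quantum master equation.
Each of its solutions deforms $A$, so perturbation theory exists around any factorization algebra.
When the center is trivial, every formal deformation arises in this way, and every infinitesimal symmetry comes from a current, up to an anomaly in Lie algebra cohomology (Corollaries~\ref{cor pert} and~\ref{cor noether}).
The formulation of currents by factorization envelopes is due to Costello--Gwilliam \cite{CG2}, who prove a Noether theorem for Lagrangian theories.

The proof of Theorem~\ref{thmB} rests on a simple observation.
For a compact subset $K$ of an open set $V$, the quotient $\Omega_c(V)/\Omega_c(V\setminus K)$ is the complex of germs of forms along $K$.
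It therefore contains the constants.
We use this to show that an action of $\fg$ on $A$ is the same thing as an action of $\Omega_c\otimes\fg$ that fixes the unit.
The fiber sequence comes from forgetting that the unit is fixed.

Finally, we answer the question of \cite{IR} for free commutative factorization algebras, which is the setting of the Hochschild--Kostant--Rosenberg (HKR) theorem.

\begin{thmABC}[See Theorem~\ref{thm hkr}]\label{thmC}
Let $\cV$ be any complex of sheaves on $M$, and let $A(U)=\Sym\Gamma_c(U;\cV)$.
There is an equivalence of complexes
\[
  \Def(A)\simeq\prod_{r\geq1}\RHom\bigl(\Gamma_c(-;\Sym^r\cV),A\bigr).
\]
The complex $Z(A)^\loc$ is the same product taken over $r\geq0$.
\end{thmABC}

The $r$-th factor consists of the symmetric $r$-linear operators that are supported on the small diagonal of $M^r$.
These are the local polyvector fields.
For constant $\cV$ on $\RR^n$, we recover the HKR decomposition for $E_n$-algebras \cite{Pir,CW}.

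\subsection{Outline}

Section~\ref{sec background} recalls factorization algebras and their deformation Lie algebras, and introduces continuous precosheaves.
We prove Theorem~\ref{thmA} in Section~\ref{sec center} and Theorem~\ref{thmB} in Section~\ref{sec sequence}.
Section~\ref{sec conseq} draws the consequences for interactions and symmetries.
In Section~\ref{sec examples}, we treat Euclidean space and prove Theorem~\ref{thmC}.

\subsection{Future Directions}

The first problem is to compute centers.
We expect $Z(A)$ to be trivial for a nondegenerate field theory with values in a good category of topological vector spaces, but we do not prove this here.
Nor do we claim that $Z(A)$ is multiplicative or satisfies descent in general.

A second problem is to compare $A^\loc$ with Lagrangian densities.
Our definition is derived and imposes no growth condition near the diagonals, so it may be larger than the usual complex of local functionals.

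Lastly, Theorem~\ref{thmC} concerns complexes.
It would be interesting to describe the $L_\infty$-structure that it transfers to local polyvector fields.

\subsection{Conventions}\label{sec conventions}

\begin{enumerate}[nosep]
\item $M$ is a smooth $n$-manifold without boundary, and $\Omega$ is its de Rham complex. We write $V'\Subset V$ if the open set $V'$ has compact closure contained in $V$. The ground field is $\RR$ and gradings are cohomological.
\item Algebras take values in a presentably symmetric monoidal stable $\RR$-linear $\infty$-category $\cC$ with unit $\one$. The reader may take $\cC=D(\RR)$; the generality allows for derived categories of topological vector spaces. Complexes are viewed in $\cC$ through the unit functor $D(\RR)\to\cC$. Limits, colimits and tensor products are derived. We write $\Map$, $\RHom$ and $\uHom$ for mapping spaces, mapping complexes and mapping objects in $\cC$.
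\item For a colored dg operad $\sP$, we let $\Alg_\sP$ be the $\infty$-category of its algebras in $\cC$ \cite{Hau}. For $\cC=D(\RR)$, this is the homotopy theory of strict algebras \cite{Hin15}. It is monadic over colored collections, and limits and sifted colimits are computed color by color. Restriction along $f\colon\sP\to\sP'$ has the left adjoint $f_!=\sP'\circ_\sP-$, a two-sided bar construction. It is an equivalence if $f$ is a quasi-isomorphism.
\item\label{it env} Algebras under a $\sP$-algebra $B$ are algebras over the enveloping operad
\[\sP_B(U_1,\dots,U_r;V)=\sP(U_1,\dots,U_r,-;V)\circ_\sP B,\]
and $B$-modules are modules over the unary part of $\sP_B$; see \cite[Chapter~4]{Fre}.
\item\label{it colim} Let $F$ be a functor on the algebras over a monad that preserves sifted colimits. If $F$ preserves sifted colimits, and its composite with the free algebra functor preserves colimits, then $F$ preserves colimits. Indeed, bar resolutions reduce any coproduct to coproducts of free algebras.
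\item $\Lie$ is the $\infty$-category of dg Lie algebras, and $\LL$ is the free Lie algebra functor. We write $\cU$ for universal enveloping algebras, $C_*$ for Chevalley--Eilenberg chains, and $\bar C_*$ for reduced chains.
\end{enumerate}

\section{Factorization algebras and their deformations}\label{sec background}

\subsection{Factorization algebras for deformation theorists}

Call a tuple $(U_\bullet;V)=(U_1,\dots,U_r;V)$ of open sets \emph{admissible} if the $U_i$ are pairwise disjoint subsets of $V$.
The operad $\Disj$ has the open subsets of $M$ as colors.
It is $\RR$ on admissible tuples and zero on all others.
We allow $r=0$, so our algebras have units.
Its algebras are the \emph{prefactorization algebras}, and we write $\PFA=\Alg_{\Disj}$.
The pointwise tensor product makes $\PFA$ symmetric monoidal.
The unit is the constant algebra $\one$, which is also the initial object.

A \emph{Weiss cover} of $V$ is a collection of open subsets such that each finite subset of $V$ lies in one of them.

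\begin{definition}\label{def fa}
A \textbf{factorization algebra} is a prefactorization algebra $A$ with two properties:
\begin{enumerate}[nosep]
\item the maps $A(U_1)\otimes\dots\otimes A(U_r)\to A(U_1\sqcup\dots\sqcup U_r)$ are equivalences for all $r\geq0$;
\item the \v Cech complex of any Weiss cover of $V$ maps by an equivalence to $A(V)$.
\end{enumerate}
\end{definition}

If a cover is closed under pairwise intersections, its \v Cech complex computes the colimit over the cover, viewed as a poset.

Call a basis $\fB$ of $M$ \emph{good} if its members are contractible and any two of them are disjoint or intersect in a member.
Small geodesically convex sets form a good basis.
For an operad $\sP$ with the same colors as $\Disj$, let $i\colon\sP_\fB\to\sP$ be the full suboperad on the colors in $\fB$.

\begin{lemma}\label{lem basis}
Let $A$ be a factorization algebra and $\fB$ a good basis.
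Then $i_!i^*A\to A$ is an equivalence.
In particular, $A$ is the geometric realization of a simplicial algebra whose terms are free on collections supported on $\fB$.
\end{lemma}

\begin{proof}
The value $(i_!i^*A)(V)$ is the colimit of $A(D_1)\otimes\dots\otimes A(D_m)$ over the finite disjoint families of members of $\fB$ in $V$.
Members of $\fB$ are nonempty and connected, so the indexing category is equivalent to the poset of the unions $D_1\sqcup\dots\sqcup D_m$.
These unions form a Weiss cover of $V$ that is closed under intersections.
The two conditions of Definition~\ref{def fa} give the first claim.
The second follows from the bar construction for $i_!$.
\end{proof}

\subsection{Deformation theory for factorization algebraists}

Let $\fg$ be a dg Lie algebra and $A$ a prefactorization algebra.
The space $\Act_\fg(A)$ of \emph{actions of $\fg$ on $A$} is the space of lifts of $A$ to a prefactorization algebra in the symmetric monoidal category $\Rep_\fg(\cC)$.
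It is pointed by the trivial action.
Recall that the complex of derivations is characterized by
\[
  \Map\bigl(W,\RDer(A,A)\bigr)\simeq\Map_{\PFA_{/A}}\bigl(A,A\oplus\uHom(W,A)\bigr),\qquad W\in D(\RR),
\]
where the target is a square-zero extension.
The following fact is standard.

\begin{proposition}\label{prop def}
The functor $\fg\mapsto\Act_\fg(A)$ is represented by a dg Lie algebra $\Def(A)$ with underlying complex $\RDer(A,A)$.
\end{proposition}

\begin{proof}
An action of $\fg$ on an object of $\cC$, or on an arrow, is a Lie map to its endomorphisms.
Hence $\fg\mapsto\Rep_\fg(\cC)$ sends colimits to limits of symmetric monoidal categories over $\cC$.
So $\fg\mapsto\Act_\fg(A)$ sends colimits to limits, and it is representable.
The trivial representation functor has the right adjoint $C^*(\fg;-)$, so
\begin{equation}\label{eq loops}
  \Omega\Act_\fg(A)\simeq\Map_{\PFA_{/A}}\bigl(A,C^*(\fg;A)\bigr).
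\end{equation}
For $\fg=\LL(W)$, the algebra $C^*(\fg;A)$ is the square-zero extension $A\oplus\uHom(W[1],A)$.
Thus $\Map(W[1],\Def(A))\simeq\Map(W[1],\RDer(A,A))$, naturally in $W$.
\end{proof}

If $\fg$ is Koszul dual to a local Artin algebra $(\Lambda,\fm)$, then \eqref{eq loops} is the group of automorphisms of $\Lambda\otimes A$ that reduce to the identity.
So $\Def(A)$ is the Lie algebra of the formal automorphism group of $A$, as in \cite{Fra}.
A \emph{formal deformation} of $A$ over $\Lambda$ is a Maurer--Cartan element of $\Def(A)\otimes\fm$.
For $\cC=D(\RR)$, one can model $\Def(A)$ by the derivations of a cofibrant resolution \cite{Hin04}.

\begin{remark}
The generators-and-relations presentation of \cite{IR} has no nullary operations.
Forgetting units does not change the groups \eqref{eq loops} for Artin $\Lambda$.
Indeed, $A$ is obtained from its unitalization $\one\oplus A$ by inverting the idempotent given by the old unit.
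So unital maps form a union of components of the space of all maps, and an automorphism is unital.
Hence $\Def(A)$ is the deformation Lie algebra of \cite{IR}, with the summand included that accounts for changes of the underlying complexes.
\end{remark}

\subsection{Continuous precosheaves: definitions and basic properties}

A \emph{precosheaf} is a functor from the poset of open sets to $\cC$.
For any subset $S\subseteq M$, consider the precosheaf whose value on $V$ is $\one$ if $S\subseteq V$, and zero otherwise.
We call it $h_S$ when $S$ is open and $\delta_S$ when $S$ is compact.
The objects $h_U\otimes x$, for $x\in\cC$, generate all precosheaves under colimits.
The precosheaf $\delta_K$ is the filtered colimit of the $h_U$ over the open neighborhoods $U$ of $K$.

The free prefactorization algebra on a precosheaf $X$ is
\begin{equation}\label{eq free}
\begin{gathered}
  TX=\bigoplus_{r\geq0}T^r(X,\dots,X)_{\SS_r},\\
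  T^r(X_1,\dots,X_r)(V)=\colim_{(U_\bullet;V)\text{ admissible}}X_1(U_1)\otimes\dots\otimes X_r(U_r).
\end{gathered}
\end{equation}

\begin{definition}
Put $(cX)(V)=\colim_{V'\Subset V}X(V')$.
A precosheaf $X$ is \textbf{continuous} if $cX\to X$ is an equivalence.
We let $\PFA^c\subseteq\PFA$ be the full subcategory of continuous algebras.
\end{definition}

The precosheaf $\Omega_c$ is continuous.
So is every factorization algebra, since the sets $V'\Subset V$ form a Weiss cover of $V$ that is closed under intersections.

\begin{lemma}\label{lem cont}
The continuous precosheaves are generated under colimits by the objects $\delta_K\otimes x$, and $c$ is right adjoint to their inclusion.
They are stable under $\otimes$ and under $T$.
\end{lemma}

\begin{proof}
The functor $c$ preserves colimits, and $\delta_K\otimes x$ is continuous.
Moreover, $c$ sends $h_U\otimes x$ to $\delta_{\overline U}\otimes x$ if $\overline U$ is compact, and to zero otherwise.
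This proves the first claim.
It also shows that both natural maps $ccX\to cX$ are equivalences, so $c$ is a colocalization.
Finally, $\delta_K\otimes\delta_{K'}=\delta_{K\cup K'}$, and $T^r(\delta_{K_1},\dots,\delta_{K_r})$ is $\delta_{K_1\cup\dots\cup K_r}$ if the $K_i$ are pairwise disjoint and zero otherwise.
\end{proof}

In particular, $\PFA^c$ is a presentable symmetric monoidal category, monadic over continuous precosheaves.

\section{Construction of the center}\label{sec center}

We use Lurie's approach to centers \cite[Section~5.3.1]{HA}.
His existence theorem assumes that the operad is coherent.
In our setting, Weiss descent takes the place of that assumption.

Let $A$ be a prefactorization algebra and $(U_\bullet;V)$ an admissible tuple.
Throughout, we write
\[
  U=U_1\cup\dots\cup U_r,\qquad O=V\setminus\overline U .
\]
An open subset of $V$ is disjoint from $U$ exactly when it lies in $O$.
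Hence $\Disj(U_\bullet,-;V)\cong\Disj(-;O)$ as right $\Disj$-modules, and the enveloping operad of $A$ is
\begin{equation}\label{eq env}
  \Disj_A(U_\bullet;V)\simeq A(O).
\end{equation}
It vanishes on the other tuples.
The free $A$-module on one generator of color $U_1$ is $F_A(U_1)=\Disj_A(U_1;-)$.

The forgetful functor from $\PFA_{A/}$ to $A$-modules has the left adjoint
\[
  T_AN=\bigoplus_{r\geq0}T_A^r(N,\dots,N)_{\SS_r}.
\]
Here $T_A^r(N_1,\dots,N_r)$ is the tensor product of the $r$-ary part of $\Disj_A$ with the $N_i$, relative to the unary part.
It is $\cC$-linear and preserves colimits in each $N_i$.
It preserves sifted colimits jointly in $(A,N_1,\dots,N_r)$.
On free modules, it is given by
\begin{equation}\label{eq onfree}
  T_A^r\bigl(F_A(U_1),\dots,F_A(U_r)\bigr)=\Disj_A(U_\bullet;-).
\end{equation}
For a precosheaf $X$, the pointwise product $X\otimes A$ is an $A$-module, and $TX\otimes A$ is an algebra under $A$.

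\begin{proposition}\label{prop key}
If $A$ is a factorization algebra and $X$ is a continuous precosheaf, then the natural map $T_A(X\otimes A)\to TX\otimes A$ is an equivalence.
\end{proposition}

\begin{proof}
The map is obtained by taking coinvariants and sums from the multilinear maps
\[
  \varphi\colon T_A^r(X_1\otimes A,\dots,X_r\otimes A)\to T^r(X_1,\dots,X_r)\otimes A .
\]
By Lemma~\ref{lem cont}, we may take $X_i=\delta_{K_i}$.
Write each $\delta_{K_i}$ as the colimit of the $h_{U_i}$ over its neighborhoods.
If the $K_i$ are pairwise disjoint, then the tuples of neighborhoods with pairwise disjoint closures are cofinal.
Otherwise, every tuple has two members that meet.
So it suffices to take $X_i=h_{U_i}$, in two cases:
\begin{enumerate}[nosep,label=(\alph*)]
\item the closures of the $U_i$ are pairwise disjoint;
\item two of the $U_i$ meet.
\end{enumerate}

Choose a good basis $\fB$.
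In case (a), discard the members that meet more than one $U_i$; what remains is still a good basis.
Both sides of $\varphi$ preserve geometric realizations in $A$.
By Lemma~\ref{lem basis}, it is enough to treat the free algebra on a collection $(Y_D)_{D\in\fB}$.
For a finite family $J$ of pairwise disjoint members of $\fB$, let $|J|$ be its union and put $Y_J=\bigotimes_{D\in J}Y_D$.
Then
\[
  A(W)=\bigoplus_{|J|\subseteq W}Y_J .
\]
Such a family splits uniquely into the members that meet $U_i$ and those that do not.
Comparing with \eqref{eq env}, we see that $h_{U_i}\otimes A$ is a free $A$-module:
\[
  h_{U_i}\otimes A\simeq\bigoplus_{J_i}Y_{J_i}\otimes F_A\bigl(U_i\cup|J_i|\bigr),
\]
where $J_i$ runs over the families all of whose members meet $U_i$.

By \eqref{eq onfree}, the source of $\varphi$ at $V$ is therefore the sum of the objects
\[
  Y_{J_1}\otimes\dots\otimes Y_{J_r}\otimes Y_{J'},
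\]
indexed as follows.
Each member of $J_i$ meets $U_i$, the sets $U_i\cup|J_i|$ are pairwise disjoint subsets of $V$, and $J'$ is a family in $V$ that is disjoint from all these sets.
In case (b), or if some $U_i$ is not contained in $V$, there are no such indices, and the target of $\varphi$ also vanishes at $V$.

In the remaining case, the target is $A(V)$.
The map $\varphi$ sends the summand above isomorphically to $Y_J$, where $J=J_1\sqcup\dots\sqcup J_r\sqcup J'$.
No member of $\fB$ meets two of the $U_i$, so each family $J$ in $V$ has exactly one such decomposition.
Hence $\varphi$ is an equivalence.
\end{proof}

\begin{theorem}\label{thm center}
Let $A$ be a factorization algebra.
There is an associative algebra $Z(A)$ in $\PFA^c$, acting on $A$, with the following properties.
\begin{enumerate}[nosep]
\item For $B\in\PFA^c$, the action induces an equivalence $\Map(B,Z(A))\simeq\Map_{A/}(B\otimes A,A)$.
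\item For an associative algebra $B$ in $\PFA^c$, the space of left $B$-module structures on $A$ is the space of algebra maps $B\to Z(A)$.
\item $Z(A)(V)\simeq\colim_{U\Subset V}\uHom_A(h_U\otimes A,A)$ and $Z(A)^\loc\simeq\RHom_A(\Omega_c\otimes A,A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The functor $-\otimes A\colon\PFA^c\to\PFA_{A/}$ preserves sifted colimits.
By Proposition~\ref{prop key}, its composite with $T$ is $X\mapsto T_A(X\otimes A)$, which preserves colimits.
So it preserves all colimits, by item~\ref{it colim} of Section~\ref{sec conventions}, and it has a right adjoint.
Let $Z(A)$ be the value of the right adjoint on $A$.
This gives (1).

The unit of $\PFA^c$ is initial, so (1) says that $Z(A)$ is a centralizer of $\mathrm{id}_A$.
By \cite[Proposition~5.3.1.8]{HA}, a centralizer of the identity is an associative algebra, and it is final among associative algebras acting on the object.
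This gives (2).

For continuous $X$, we now have
\[
  \Map(X,Z(A))\simeq\Map_{A/}(TX\otimes A,A)\simeq\Map_A(X\otimes A,A)\simeq\Map(X,Z'),
\]
where $Z'$ is the precosheaf $U\mapsto\uHom_A(h_U\otimes A,A)$.
Hence $Z(A)\simeq cZ'$ by Lemma~\ref{lem cont}.
Taking for $X$ the shifts of $\Omega_c$ gives the last formula.
\end{proof}

Acting on the unit of $A$ defines a map of prefactorization algebras $Z(A)\to A$.

\section{Proof of the fiber sequence}\label{sec sequence}

\subsection{The Lie algebra of interactions}

For a complex of sheaves $\cV$, we use the notation $\Gamma_c(V;\cV)$ for the compactly supported sections of the soft resolution $\Omega\otimes_\RR\cV$.
This functor is exact and preserves direct sums.
The \emph{factorization envelope} \cite[Section~3.6]{CG1} of a sheaf of dg Lie algebras $\fg$ is the continuous prefactorization algebra
\[
  \UU\fg(V)=C_*\bigl(\Gamma_c(V;\fg)\bigr).
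\]
For constant $\fg$, it is $C_*(\Omega_c(V)\otimes\fg)$.
Sheaves of dg Lie algebras, up to stalkwise quasi-isomorphism, form an $\infty$-category that is monadic over the derived category of sheaves \cite{Hin05}.

The next lemma is a form of a known description of configuration spaces by Lie algebra homology; see \cite{Get,Knu,Ho,Pet}.
We need it for a specific map, so we include a proof.

\begin{lemma}\label{lem freelie}
For a complex of sheaves $\cW$, the map $T\bigl(\Gamma_c(-;\cW)[1]\bigr)\to\UU\LL(\cW)$ induced by the inclusion of generators is an equivalence.
\end{lemma}

\begin{proof}
Both sides are graded by the weight in $\cW$.
In weight $r$, they are the $\SS_r$-coinvariants of multilinear functors of complexes $\cW_1,\dots,\cW_r$.
On the right, the multilinear functor evaluated on $V$ is
\[
  \bigoplus_\pi\bigotimes_{I\in\pi}\Bigl(\Gamma_c\bigl(V;\textstyle\bigotimes_{i\in I}\cW_i\bigr)\otimes\mathrm{Lie}(I)[1]\Bigr).
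\]
Here $\pi$ runs over the partitions of $\{1,\dots,r\}$, and $\mathrm{Lie}(I)$ is the space of multilinear Lie words in $I$.
Over a field, the exterior product of c-soft sheaves is c-soft, and compactly supported sections take it to the tensor product \cite[Section~II.15]{Bre}.
So this complex is the complex of compactly supported sections over $V^r$ of a complex $\cK$ of c-soft sheaves on $M^r$.
The summand indexed by $\pi$ is supported on the corresponding diagonal.

The stalk of $\cK$ at $(x_1,\dots,x_r)$ is a tensor product over the distinct points $y$ among the $x_i$.
By the Poincar\'e lemma, the factor at $y$ is quasi-isomorphic to the multilinear part of the Chevalley--Eilenberg complex of the free Lie algebra on the stalks $\cW_{i,y}$ with $x_i=y$.
The homology of a free Lie algebra lies in weights $0$ and $1$.
So $\cK$ is acyclic outside the configuration space, and
\[
  \Gamma_c(\Conf_r(V);\cK)\xrightarrow{\ \sim\ }\Gamma_c(V^r;\cK).
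\]
The boxes $U_1\times\dots\times U_r$, for $(U_\bullet;V)$ admissible, cover $\Conf_r(V)$ and are closed under intersections.
Compactly supported sections form a cosheaf, so the source is the colimit of the complexes
\[
  \Gamma_c(U_1\times\dots\times U_r;\cK)=\textstyle\bigotimes_i\Gamma_c(U_i;\cW_i)[1].
\]
This colimit is $T^r$ by \eqref{eq free}, and the resulting map is the one in the statement.
\end{proof}

\begin{proposition}\label{prop int}
The functor $\UU\colon\Lie\to\PFA$ has a right adjoint $\Int$.
The underlying complex of $\Int(A)$ is $A^\loc[-1]$.
\end{proposition}

\begin{proof}
The functor $\UU$ preserves sifted colimits, since it is filtered with graded pieces $\Sym^r(\Omega_c\otimes\fg[1])$.
By Lemma~\ref{lem freelie}, we have $\UU\LL(W)\simeq T(\Omega_c\otimes W[1])$, which preserves colimits in $W$.
Hence $\UU$ preserves colimits and has a right adjoint.
Finally,
\[
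  \Map(W,\Int(A))\simeq\Map(\UU\LL(W),A)\simeq\Map(\Omega_c\otimes W[1],A)\simeq\Map(W,A^\loc[-1]).\qedhere
\]
\end{proof}

For $E_n$-algebras, this adjunction is due to Knudsen \cite{Knu}.
Its analogue for chiral algebras is in \cite{BD}.

\subsection{Four kinds of actions}

Fix a dg Lie algebra $\fg$, and put $H(V)=\cU(\Omega_c(V)\otimes\fg)$.
We define four operads with the same colors as $\Disj$.
They vanish on non-admissible tuples, and on an admissible tuple they are:
\begin{align*}
  \sG(U_\bullet;V)&=\cU(\fg^{\oplus r}), &
  \sS(U_\bullet;V)&=\cU\bigl(\Omega(U)\otimes\fg\bigr),\\
  \sQ(U_\bullet;V)&=H(V), &
  \sR(U_\bullet;V)&=\cU\bigl((\Omega_c(V)/\Omega_c(O))\otimes\fg\bigr).
\end{align*}
To compose in $\sG$ or $\sS$, push the outer element to the inputs of the inner ones, by the diagonal or by restriction of forms, and then multiply.
To compose in $\sQ$, extend the inner elements by zero and multiply.
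The subspaces $H(V)\cdot(\Omega_c(O)\otimes\fg)$ form an operadic ideal of $\sQ$, because forms with disjoint supports commute, and $\sR$ is the quotient.

A strict algebra over one of these operads is a prefactorization algebra $A$ with the following extra structure.
\begin{description}[nosep]
\item[$\sG$:] an action of $\fg$ by derivations.
\item[$\sS$:] actions of $\Omega(V)\otimes\fg$ on $A(V)$, such that $\xi$ acts on a product $a_1\cdots a_r$ by the Leibniz rule, through the restrictions $\xi|_{U_i}$.
\item[$\sQ$:] actions of $\Omega_c(V)\otimes\fg$ on $A(V)$, such that $a_1\cdots(\xi a_i)\cdots a_r=\xi(a_1\cdots a_r)$ for $\xi$ supported in $U_i$.
\item[$\sR$:] a $\sQ$-structure that annihilates the units.
\end{description}
Inclusion of constants and restriction of forms define maps of operads
\begin{equation}\label{eq zigzag}
  \sG\longrightarrow\sS\longleftarrow\sR\longleftarrow\sQ .
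\end{equation}
This is a diagram of operads under and over $\Disj$.
It is functorial in $\fg$ and preserves quasi-isomorphisms in $\fg$.

For an operad $\sP$ under $\Disj$, let $\Str_\sP(A)$ be the fiber of $\Alg_\sP\to\PFA$ over $A$.
It is a space, since the forgetful functor is conservative.
For the four operads above, it is pointed by restriction along the augmentation $\epsilon\colon\sP\to\Disj$.
The operad $\sG$ is the semidirect product of $\Disj$ with $\cU\fg$, so $\Str_\sG(A)=\Act_\fg(A)$.

The maps in \eqref{eq zigzag} are not quasi-isomorphisms in general.
Nevertheless, factorization algebras do not distinguish the first three operads.

\begin{lemma}\label{lem GS}
If $A$ is a factorization algebra, then $\Str_\sS(A)\to\Str_\sG(A)$ is an equivalence.
\end{lemma}

\begin{proof}
Choose a good basis $\fB$, and let $\sP$ be $\sG$ or $\sS$.
As a left $\Disj$-module, $\sP$ is free on the unary collection $E$ with $E(W;W)=\sP(W;W)$ and $E(W;W')=0$ for $W\neq W'$.
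Indeed, on an admissible tuple, $\sP(U_\bullet;V)=\bigotimes_i\sP(U_i;U_i)$.
In the same way, $\sP_\fB$ is a free left $\Disj_\fB$-module.
It follows that the natural map
\[
  \Disj\circ_{\Disj_\fB}\sP_\fB\to\sP
\]
is an equivalence on operations whose inputs lie in $\fB$.
Applying $-\circ_{\sP_\fB}B$, we find that $i_!$ commutes with the forgetful functors from $\sP$ to $\Disj$.

The functor $i_!$ is fully faithful, since $\sP_\fB$ is a full suboperad.
By the previous paragraph, a $\sP$-algebra lies in its image if and only if the underlying prefactorization algebra lies in the image of $i_!$.
By Lemma~\ref{lem basis}, restriction is therefore an equivalence
\[
  \Str_\sP(A)\xrightarrow{\ \sim\ }\Str_{\sP_\fB}(i^*A).
\]
Finally, $\sG_\fB\to\sS_\fB$ is a quasi-isomorphism, since the members of $\fB$ are contractible.
\end{proof}

\begin{lemma}\label{lem RS}
If $A$ is continuous, then $\Str_\sS(A)\to\Str_\sR(A)$ is an equivalence.
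\end{lemma}

\begin{proof}
Let $\sP$ be $\sR$ or $\sS$.
Then $\Alg_\sP$ is monadic over precosheaves.
As in \eqref{eq free}, the monad $T_\sP$ is the sum of the coinvariants of functors $T_\sP^r$ that are $\cC$-linear and preserve colimits in each variable.
They satisfy $T^r_\sP(h_{U_1},\dots,h_{U_r})=\sP(U_\bullet;-)$, so
\[
  T^r_\sP(\delta_{K_1},\dots,\delta_{K_r})(V)=\colim_{U_i\supseteq K_i}\sP(U_\bullet;V).
\]
This vanishes unless the $K_i$ are pairwise disjoint subsets of $V$.
Suppose that they are.
Let $K$ be their union and $\Omega(K)$ the complex of germs of forms along $K$.
The colimit is $\cU(\Omega(K)\otimes\fg)$ for $\sS$, and $\cU\bigl((\Omega_c(V)/\Omega_c(V\setminus K))\otimes\fg\bigr)$ for $\sR$.
Using a cutoff function, we see that restriction is an isomorphism
\[
  \Omega_c(V)/\Omega_c(V\setminus K)\cong\Omega(K).
\]
So both functors have the value $\delta_K\otimes\cU(\Omega(K)\otimes\fg)$.
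By Lemma~\ref{lem cont}, the monads $T_\sR$ and $T_\sS$ preserve continuous precosheaves, and $T_\sR\to T_\sS$ is an equivalence on them.
Hence restriction identifies continuous $\sS$-algebras with continuous $\sR$-algebras, over $\PFA^c$.
\end{proof}

It remains to compare $\sR$ with $\sQ$.
We first check that the strict quotient $\sR$ imposes the invariance of the unit in the correct homotopical sense.

\begin{lemma}\label{lem RQ}
The functor $\Alg_\sR\to(\Alg_\sQ)_{\epsilon^*\one/}$ is an equivalence.
\end{lemma}

\begin{proof}
The functor exists because $\sR$ is $\RR$ in arity zero, so that $\epsilon^*\one$ is the initial $\sR$-algebra.
Both sides are monadic over collections.
It suffices to compare $\sR$ with the enveloping operad of $\epsilon^*\one$ (item~\ref{it env} of Section~\ref{sec conventions}).

For an admissible tuple, there is an isomorphism of right $\sQ$-modules
\[
  \sQ(U_\bullet,-;V)\cong H(V)\otimes_{H(O)}\sQ(-;O).
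\]
The tensor product is already derived, since each component of $\sQ(-;O)$ is $H(O)$ or zero.
Thus the enveloping operad of a $\sQ$-algebra $B$ is $H(V)\otimes_{H(O)}B(O)$.
Now $\Omega_c(O)\otimes\fg$ is an ideal of $\Omega_c(V)\otimes\fg$.
By the Poincar\'e--Birkhoff--Witt theorem, the derived tensor product $H(V)\otimes_{H(O)}\RR$ is the enveloping algebra of the quotient, which is $\sR(U_\bullet;V)$.
\end{proof}

\begin{lemma}\label{lem coinv}
For $\epsilon\colon\sQ\to\Disj$ and any $A\in\PFA$, there is a natural equivalence $\epsilon_!\epsilon^*A\simeq\UU\fg\otimes A$.
The unit of the adjunction corresponds to the map $A=\one\otimes A\to\UU\fg\otimes A$.
\end{lemma}

\begin{proof}
We have $\Disj(-;V)\cong\RR\otimes_{H(V)}\sQ(-;V)$ as right $\sQ$-modules.
So $(\epsilon_!B)(V)\simeq\RR\otimes_{H(V)}B(V)$ for every $\sQ$-algebra $B$.
The Koszul resolutions $B(V)=C_*(\Omega_c(V)\otimes\fg;H(V))$ of the trivial modules form a strict $\sQ$-algebra.
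It has maps of $\sQ$-algebras
\[
  \epsilon^*\RR\xleftarrow{\ \sim\ }B\longrightarrow\epsilon^*\UU\fg .
\]
Tensoring with $A$ and passing to adjoints gives $\epsilon_!\epsilon^*A\simeq\epsilon_!(B\otimes A)\to\UU\fg\otimes A$.
This is an equivalence, since $\RR\otimes_{H(V)}B(V)\simeq\UU\fg(V)$.
The last claim holds because the maps above preserve units.
\end{proof}

\subsection{The fiber sequence}

\begin{theorem}\label{thm main}
Let $A$ be a factorization algebra.
There is a fiber sequence of dg Lie algebras
\[
  \Int(A)\to\Def(A)\to\Anom(A),
\]
with $\Omega\Anom(A)\simeq\Int(Z(A))$.
The underlying complexes are $A^\loc[-1]$, $\RDer(A,A)$ and $Z(A)^\loc$.
The connecting map $Z(A)^\loc\to A^\loc$ is induced, up to sign, by $Z(A)\to A$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem GS} and~\ref{lem RS}, we have $\Str_\sR(A)\simeq\Act_\fg(A)\simeq\Map(\fg,\Def(A))$.
By Lemmas~\ref{lem RQ} and~\ref{lem coinv}, the fiber of $\Str_\sR(A)\to\Str_\sQ(A)$ over the base point is
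\[
  \Map_\sQ(\epsilon^*\one,\epsilon^*A)\simeq\Map(\UU\fg,A)\simeq\Map(\fg,\Int(A)).
\]
Writing $N(\fg)=\Str_\sQ(A)$, we obtain a fiber sequence of pointed spaces, natural in $\fg$:
\begin{equation}\label{eq spaces}
  \Map(\fg,\Int(A))\to\Map(\fg,\Def(A))\to N(\fg).
\end{equation}

A loop in $N(\fg)$ is an endomorphism of the $\sQ$-algebra $\epsilon^*A$ lying over $\mathrm{id}_A$.
By Lemma~\ref{lem coinv} and Theorem~\ref{thm center},
\[
  \Omega N(\fg)\simeq\Map_{A/}(\UU\fg\otimes A,A)\simeq\Map(\UU\fg,Z(A))\simeq\Map\bigl(\fg,\Int(Z(A))\bigr).
\]
The connecting map of \eqref{eq spaces} composes such an endomorphism with the canonical map $\epsilon^*\one\to\epsilon^*A$.
So it is induced by $Z(A)\to A$.

The sequence \eqref{eq spaces} gives a map from the \v Cech nerve of its first arrow to the \v Cech nerve of $*\to N(\fg)$.
All terms of both nerves are representable in $\fg$.
We obtain a map of simplicial Lie algebras $X_\bullet\to Y_\bullet$.
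Here $X_\bullet$ is the \v Cech nerve of $\Int(A)\to\Def(A)$, the object $Y_\bullet$ is a group object with $Y_1=\Int(Z(A))$, and the fiber is the constant simplicial object $\Int(A)$.
Define $\Anom(A)=|Y_\bullet|$.

Limits and geometric realizations of Lie algebras are computed on underlying complexes.
For complexes, realization commutes with fibers, and the \v Cech nerve of any map realizes to its target.
So $|X_\bullet|\simeq\Def(A)$, and the fiber of $|X_\bullet|\to|Y_\bullet|$ is $\Int(A)$.
For the same reason, $\Omega\Anom(A)\simeq\Int(Z(A))$.
Propositions~\ref{prop def} and~\ref{prop int} identify the underlying complexes.
\end{proof}

\section{Description of deformations and symmetries}\label{sec conseq}

In this section, $A$ is a factorization algebra and $(\Lambda,\fm)$ is a local Artin algebra in degree zero with residue field $\RR$.
An \emph{interaction} over $\Lambda$ is a Maurer--Cartan element of $\Int(A)\otimes\fm$.
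To first order, it is a closed element of degree zero in $A^\loc$.

\begin{corollary}\label{cor pert}
Every interaction determines a formal deformation of $A$.
A formal deformation is equivalent to one of this form if and only if its image in $\Anom(A)\otimes\fm$ is gauge trivial.
This is always the case if $H^1(Z(A)^\loc)=0$.
\end{corollary}

\begin{proof}
Maurer--Cartan spaces preserve fiber sequences, which gives the first two claims.
If $H^1(\Anom(A))=0$, then induction along small extensions of $\Lambda$ shows that the Maurer--Cartan space of $\Anom(A)\otimes\fm$ is connected.
\end{proof}

Similarly, an action of $\fg$ on $A$ comes from a \emph{current}, that is, from a map $\UU\fg\to A$, if and only if the composite $\fg\to\Def(A)\to\Anom(A)$ is null.
We call this composite the \emph{anomaly} of the action.
In any case, $\hat\fg=\fg\times_{\Def(A)}\Int(A)$ is an extension of $\fg$ by $\Int(Z(A))$, and it has a canonical current $\UU\hat\fg\to A$.

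\begin{definition}
A factorization algebra $A$ is \textbf{nondegenerate} if the unit $\one^\loc\to Z(A)^\loc$ is an equivalence.
\end{definition}

This holds in particular if $Z(A)\simeq\one$.

\begin{corollary}\label{cor noether}
Suppose that $\RHom_\cC(\one,\one)=\RR$ and that $A$ is nondegenerate.
\begin{enumerate}[nosep]
\item As a complex, $\Def(A)\simeq(A/\one)^\loc[-1]$. In particular, it depends only on the pointed precosheaf underlying $A$.
\item Every formal deformation of $A$ comes from an interaction.
\item The anomaly of an action of an ordinary Lie algebra $\fg$ is a class in
\[
  \textstyle\bigoplus_{i=0}^nH^{i+1}\bigl(\fg;H^i_c(M)^*\bigr),
\]
with trivial action on the coefficients. It vanishes if and only if the action comes from a current. For $M=\RR^n$, this group is $H^{n+1}(\fg;\RR)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm main}, $\Def(A)$ is the fiber of $\one^\loc\to A^\loc$, which is (1).
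The poset of open sets has the terminal object $M$, so $\one^\loc\simeq\Omega_c(M)^*$.
This has no cohomology in positive degrees, and (2) follows from Corollary~\ref{cor pert}.

Tensoring with $A$ defines a pointed map $\Str_\sQ(\one)\to\Str_\sQ(A)$.
On loop spaces, it is induced by the unit $\one=Z(\one)\to Z(A)$.
So it gives an equivalence $\Anom(\one)\simeq\Anom(A)$.
The operad $\sQ$ is a cocommutative Hopf operad, so the tensor product makes $\Str_\sQ(\one)$ an $E_\infty$-space, naturally in $\fg$.
Hence $\Anom(\one)$ is a group object in $\Lie$, and therefore the loop object of its classifying object.
A loop object in $\Lie$ is abelian, because the reduced cochains of the circle are quasi-isomorphic to an algebra with zero product.
Thus
\[
  \pi_0\Map(\fg,\Anom(A))\cong\pi_0\Map\bigl(\bar C_*(\fg)[-1],\Omega_c(M)^*\bigr),
\]
which is the group in (3).
\end{proof}

\section{Examples}\label{sec examples}

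In this section, $\cC=D(\RR)$.

\subsection{Factorization algebras on Euclidean space}

Let $M=\RR^n$.
Factorization homology gives a functor $\int\colon\Alg_{E_n}\to\PFA^c$ whose values are the locally constant factorization algebras.
It is fully faithful and symmetric monoidal, and it preserves sifted colimits \cite[Sections~5.4.5 and~5.5.3]{HA}.
It sends the free $E_n$-algebra on a complex $W$ to
\[
  V\mapsto\textstyle\bigoplus_rC_*(\Conf_r(V))\otimes_{\SS_r}W^{\otimes r},
\]
where $C_*$ now denotes singular chains \cite[Proposition~5.5]{AF}.

\begin{corollary}\label{cor en}
Let $A$ be any factorization algebra on $\RR^n$.
Then $A^\loc[-n]$ is an $E_n$-algebra and $Z(A)^\loc[-n]$ is an $E_{n+1}$-algebra.
Moreover, $\Def(A)[-n]$ is a nonunital $E_{n+1}$-algebra, and its map to $Z(A)^\loc[-n]$ is a map of such algebras.
\end{corollary}

\begin{proof}
Cover $\Conf_r(V)$ by boxes, as in Lemma~\ref{lem freelie}, and use Poincar\'e duality $C_*(V)\simeq\Omega_c(V)[n]$.
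We find that $\int$ sends the free algebra on $W$ to $T(\Omega_c[n]\otimes W)$.
So $\int$ preserves colimits.
Its right adjoint $B\mapsto B^\tp$ is lax symmetric monoidal, and the underlying complex of $B^\tp$ is $B^\loc[-n]$.
The first two claims follow from Theorem~\ref{thm center} and Dunn additivity \cite[Theorem~5.1.2.2]{HA}.

For the last claim, let $\PFA^c$ act on its category of arrows.
A map from $B\otimes(\one\to A)$ to $(\one\to A)$ that extends the identity consists of maps $B\to\one$ and $B\to Z(A)$, and a homotopy between the two composites to $A$.
So $Z_0=Z(A)\times_A\one$ is the centralizer of the identity of this arrow.
It is therefore an associative algebra, with algebra maps to $Z(A)$ and to $Z(\one)=\one$.
Since $\one^\tp=\RR$, the $E_{n+1}$-algebra $Z_0^\tp$ is augmented.
Its augmentation ideal is the fiber of $Z(A)^\tp\to A^\tp$, which is $\Def(A)[-n]$ by Theorem~\ref{thm main}.
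\end{proof}

Together with Theorem~\ref{thmB}, this is a version of Kontsevich's proposal for arbitrary factorization algebras.
We do not compare the bracket of $\Def(A)$ with the one induced by its $E_{n+1}$-structure.

\begin{example}
Let $A=\int B$ be locally constant.
Full faithfulness of $\int$ gives $A^\tp\simeq B$ and, by \eqref{eq loops}, $\Def(A)\simeq T_B$.
It also shows that $Z(A)^\tp$ has the universal property of the center of $B$, which is $\mathrm{HH}(B)$ \cite[Section~5.3.1]{HA}.
So the three terms of Theorem~\ref{thmB} are those of \eqref{eq francis}.
For $n=1$, matrix algebras and Weyl algebras are nondegenerate, and the anomaly is the usual obstruction in $H^2(\fg;\RR)$ to making an action inner.
\end{example}

\subsection{The symmetric algebra on a complex of sheaves}

Let $M$ be arbitrary again.
A precosheaf of commutative algebras is a prefactorization algebra.
This forgetful functor has a left adjoint $\ab$, and $\ab(TX)\simeq\Sym X$.

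\begin{lemma}\label{lem ab}
For a sheaf of dg Lie algebras $\fg$, there is a natural equivalence
\[
  \ab(\UU\fg)\simeq\Sym\Gamma_c\bigl(-;\bar C_*(\fg)\bigr).
\]
\end{lemma}

\begin{proof}
Multiplying forms and sections pointwise gives a chain map of precosheaves
\[
  p\colon\UU\fg\to\Gamma_c\bigl(-;\bar C_*(\fg)\bigr),
\]
which we take to be zero on the unit.
It vanishes on a product of two reduced chains with disjoint supports.
Let $\Delta^{(m)}$ be the $m$-fold coproduct of the conilpotent coalgebra $\UU\fg(V)$, and define
\[
  \exp(p)=\sum_{m\geq0}\frac1{m!}\,\mathrm{mult}\circ p^{\otimes m}\circ\Delta^{(m)}\colon\UU\fg\to\Sym\Gamma_c\bigl(-;\bar C_*(\fg)\bigr).
\]
The sum is finite on each element, and it is a chain map.
If $a$ and $b$ live on disjoint open sets, then $p(ab)=p(a)\epsilon(b)+\epsilon(a)p(b)$, where $\epsilon$ is the counit.
Hence $\exp(p)$ is a map of prefactorization algebras.
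It induces a natural map from $\ab(\UU\fg)$.

Both sides preserve sifted colimits in $\fg$, so we may assume that $\fg=\LL(\cW)$.
By Lemma~\ref{lem freelie}, the source is then $\Sym\Gamma_c(-;\cW[1])$.
The map is induced by the inclusion $\cW[1]\to\bar C_*(\LL(\cW))$, which is a quasi-isomorphism.
\end{proof}

\begin{theorem}\label{thm hkr}
Let $\cV$ be a complex of sheaves on $M$.
Then $A=\Sym\Gamma_c(-;\cV)$ is a factorization algebra, and there are equivalences of complexes
\begin{align*}
  \Def(A)&\simeq\prod_{r\geq1}\RHom\bigl(\Gamma_c(-;\Sym^r\cV),A\bigr),\\
  Z(A)^\loc&\simeq\prod_{r\geq0}\RHom\bigl(\Gamma_c(-;\Sym^r\cV),A\bigr).
\end{align*}
\end{theorem}

\begin{proof}
The algebra $A$ is multiplicative because $\Sym$ turns sums into tensor products.
Its weight $r$ part on $V$ is $\Gamma_c(V^r;\cV^{\boxtimes r})_{\SS_r}$, and the $r$-th powers of the members of a Weiss cover of $V$ cover $V^r$.
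So $A$ satisfies descent.

We have $A=\UU\fg$ for the abelian sheaf of Lie algebras $\fg=\cV[-1]$.
By Lemma~\ref{lem ab},
\[
  \ab(A)\simeq\Sym Y,\qquad Y=\textstyle\bigoplus_{r\geq1}\Gamma_c(-;\Sym^r\cV).
\]
For a complex $W$, the square-zero extension $A\oplus\uHom(W,A)$ is a precosheaf of commutative algebras, and so is $A$.
Maps of prefactorization algebras from $A$ to either one are therefore maps of precosheaves from $Y$.
Taking the fiber over $\mathrm{id}_A$ gives
\[
  \Map\bigl(W,\RDer(A,A)\bigr)\simeq\Map\bigl(Y,\uHom(W,A)\bigr).
\]
Hence $\RDer(A,A)\simeq\RHom(Y,A)$, which is the first formula.

Since $A$ is commutative, its product $A\otimes A\to A$ is a map of prefactorization algebras.
By Theorem~\ref{thm center}, it gives a section of $Z(A)\to A$.
Theorem~\ref{thm main} then shows that $Z(A)^\loc\simeq A^\loc\oplus\Def(A)$, and $A^\loc$ is the factor with $r=0$.
\end{proof}

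\begin{example}
Let $M=\RR^n$ and let $\cV$ be the constant sheaf $W[n]$, where $W$ is finite-dimensional.
The value of $A$ on a disk is $\Sym W$, and the $r$-th factor is
\[
  \bigl(\Sym W\otimes\Sym^r(W^*[-n])\bigr)[n].
\]
These are the shifted polyvector fields of the HKR theorem for $E_n$-algebras.
\end{example}

\end{document}
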